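\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bfe}[1]{\textbf{\emph{#1}}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Coordination and Other Games on Weighted Graphs:\\ A Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strategic games on weighted graphs in which each edge carries a two-player game from a fixed finite set $\Gamma$, and each player has his own list of strategies and his own bonuses.

We classify all sets $\Gamma$. Good behaviour has only three sources: strategic complementarity, a potential, and zero-sum structure, each in a slightly extended form that we make explicit. Pure Nash equilibria always exist if and only if $\Gamma$ is of the first or second kind. One can be found in polynomial time for the first kind, and finding one is PLS-complete for the other sets of the second kind. For all remaining $\Gamma$ their existence is NP-complete. Finding a mixed Nash equilibrium is PPAD-complete whenever $\Gamma$ is of none of the three kinds, and is in CLS otherwise.

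In particular, we prove the conjecture of Apt, Simon and Wojtczak that finding a mixed Nash equilibrium of a coordination game on a directed graph is PPAD-hard. Three colours and unweighted graphs of indegree three suffice. On undirected graphs with positive weights and three colours, finding a pure equilibrium is PLS-complete and finding a mixed one is CLS-complete.
\end{abstract}

\section{Introduction}

\subsection{Background}

This paper is about polymatrix games, in which the players are the nodes of a graph and each payoff is a sum of contributions from the incident edges. In general such games need not have a pure Nash equilibrium, and finding a mixed one is PPAD-complete \cite{DGP}.

Three structural conditions are known to help. If strategies are complements, a pure equilibrium can be reached by monotone updates \cite{Top,FM}. If the two ends of each edge have common interests, the game has a potential and every improvement path is finite \cite{MS,CD}. If each edge is a zero-sum game, a mixed equilibrium can be found by linear programming \cite{DP,CD}. We ask whether there is a fourth condition of this kind.

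\subsection{Motivation}

The question arises naturally from the coordination games of Apt, Simon and Wojtczak \cite{ASW}. There each node of a weighted directed graph picks a colour from a list, and receives a bonus for that colour plus the total weight of the incoming edges from nodes of the same colour. With two colours these games are weakly acyclic. With three colours a pure equilibrium may fail to exist. On undirected graphs one always exists \cite{AKRSS}. The complexity of mixed equilibria was raised in \cite{SW}, and Conjecture~2 of \cite{ASW} states that the problem is PPAD-hard.

Each of these statements concerns one rule of interaction, used on arbitrary graphs with arbitrary weights. To explain them together we make the rule a parameter. We fix any finite set $\Gamma$ of two-player games that may be placed on the edges, and determine how the resulting class of games behaves.

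\subsection{Related work}

Hardness has been established for a number of particular interactions. Cai and Daskalakis \cite{CD} proved PPAD-completeness for networks of strictly competitive games and for networks mixing zero-sum and common-interest edges. For common-interest edges they showed that finding a pure equilibrium is PLS-complete. As \cite{ASW} points out, that proof needs edges that reward anti-coordination. PLS-completeness is also known for discrete preference games on certain metric spaces \cite{LBNPD}, and Ishizuka and Kamiyama \cite{IK} ask what happens for other metrics, starting with the discrete one.

Two long-standing cases were settled in 2026. Bernasconi, Castiglioni, Celli and Hollender \cite{BCCH} proved PPAD-hardness for two-team zero-sum polymatrix games; see also \cite{APSY}. Anagnostides, Panageas and Yan \cite{APY} proved CLS-completeness for mixed equilibria with common-interest edges of arbitrary signs. We use both theorems. In these results the reduction is free to choose the edge games within a broad class, whereas ours must work with whatever $\Gamma$ is given.

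Classifications by the permitted constraints are a central theme of constraint satisfaction. The closest one is the dichotomy of Kolmogorov and \v{Z}ivn\'y \cite{KZ} for global optimisation with arbitrary unary costs, which also uses a graph on pairs of values. A dichotomy for Boolean local search is given in \cite{CC}. For games, \cite{DEGNY} classifies welfare maximisation with two strategies, and \cite{JS} classifies the existence problem for pure equilibria by the underlying graph. We know of no earlier classification of equilibrium computation by the edge games.

\subsection{Our contributions}

We show that there is no fourth condition. We define \emph{monotone}, \emph{potential} and \emph{zero-sum} sets $\Gamma$, which slightly extend the three classical conditions, and prove the classification in Table~\ref{tab}. It holds for any finite number of colours and covers directed and undirected interactions alike.

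\begin{table}[htbp]
\centering\small
\begin{tabular}{llll}
\hline
$\Gamma$ & existence of pure NE & finding a pure NE & finding a mixed NE\\
\hline
monotone & always & in P & in P\\
potential, not monotone & always & PLS-complete & in CLS$^{*}$\\
zero-sum, not monotone & NP-complete & NP-hard & in P\\
all other sets & NP-complete & NP-hard & PPAD-complete\\
\hline
\end{tabular}
\caption{The classification (Theorem~\ref{main}). $^{*}$CLS-complete if some game in $\Gamma$ rewards coordination on some pair of colours.}
\label{tab}
\end{table}

The classification of pure equilibria is complete, and so is the boundary of PPAD-completeness, assuming $\mathrm{PPAD}\neq\mathrm{CLS}$. One point is left open: we prove CLS-hardness in the second row only under the stated extra condition.

Coordination games with at least three colours lie in the last row, which proves the conjecture of \cite{ASW}. We also give a short direct proof that needs no weights and no bonuses.

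The main argument compares, for each edge, its effects on its two ends. If the ratios of these effects do not cancel around some cycle, signals can be amplified and circuits with feedback can be built. If they always cancel and have a uniform sign, a rigidity argument forces $\Gamma$ into one of two explicit forms. If the signs are mixed, we simulate min-max optimisation.

\subsection{Potential applications}

The classification can be applied to a proposed model of pairwise interaction by inspecting a graph whose vertices are pairs of colours. For instance, it shows that local search for the three-terminal cut problem, moving one vertex at a time, is PLS-complete. The same holds for weighted discrete preference games with penalties \cite{LBNPD,IK} on the discrete metric with three points. Both are reformulations of Corollary~\ref{undirected}, since lists can be enforced by large bonuses.

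\subsection{Structure of the paper}

Section~\ref{prelim} lists the results we import. Section~\ref{model} defines the games and states the main theorem. Section~\ref{coord} treats coordination games directly. Section~\ref{structure} analyses the sets $\Gamma$, Section~\ref{easy} proves the positive results, and Section~\ref{hard} proves the hardness results. Section~\ref{concl} states what remains open.

\section{Preliminaries}\label{prelim}

An \bfe{improvement path} is a maximal sequence of pure joint strategies in which each step is a strictly profitable change by one player. A game is \bfe{weakly acyclic} if a finite improvement path starts at every joint strategy. A mixed joint strategy is an \bfe{$\varepsilon$-well-supported equilibrium} if every strategy used with positive probability earns within $\varepsilon$ of a best response. For $\varepsilon=0$ this is a Nash equilibrium. All numbers are rational and written in binary.

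Let $f$ be a polynomial on $[-1,1]^m$ and let $\tau_1,\ldots,\tau_m\in\{\pm1\}$. A point $x$ is \bfe{$\varepsilon$-stationary} if $\tau_i\,\partial_if(x)\,(y-x_i)\le\varepsilon$ for all $i$ and all $y\in[-1,1]$. It is a \bfe{KKT point} if this holds with $\varepsilon=0$ and all $\tau_i=1$.

We use the following known facts. In (F4) and (F5) we have changed the domain affinely from $[0,1]^m$ to $[-1,1]^m$.

\begin{enumerate}[(F1)]
\item Finding an exact mixed Nash equilibrium of a polymatrix game is in PPAD \cite{EY,FHHH}. It is in P if every edge is a zero-sum game \cite{DP,CD}. Moreover, $\mathrm{CLS}=\mathrm{PPAD}\cap\mathrm{PLS}$ \cite{FGHS}.

\item \textsc{Pure-Circuit} is PPAD-complete \cite{DFHM}. An instance consists of vertices and gates. Each gate involves three distinct vertices, and each vertex is the output of exactly one gate. We must give each vertex a value in $\{0,1,\bot\}$ subject to two rules. A NOR gate has two inputs; its output must be $1$ if both are $0$, and $0$ if one of them is $1$. A PURIFY gate has one input and two outputs; at least one output must be in $\{0,1\}$, and both must equal the input if the input is in $\{0,1\}$.

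\item Given a graph with positive integer weights $w_{ij}$ and $s\in\{\pm1\}^n$, call the vertex $i$ \emph{unhappy} if $s_i\sum_jw_{ij}s_j>0$. Finding a \emph{local maximum cut}, that is, an $s$ with no unhappy vertex, is PLS-complete \cite{SY}.

\item Finding an $\varepsilon$-stationary point of a multilinear polynomial of degree two is PPAD-hard, even if the coefficients and $1/\varepsilon$ are polynomially bounded \cite{BCCH}.

\item Finding a KKT point of a multilinear polynomial of degree two is CLS-complete \cite[Main Theorem 3]{APY}.

\item It is NP-complete to decide whether a loopless directed graph has a \emph{kernel}, a set containing precisely the vertices with no in-neighbour in the set \cite{Chv}. It is also NP-complete to decide, given a family of three-element sets of variables, whether some assignment makes exactly one variable of each set true \cite{Sch}.
\end{enumerate}

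\section{Games on weighted graphs}\label{model}

Fix a set $M$ of $l$ \bfe{colours}. An \bfe{interaction} is a pair $(A,B)$ of rational $M\times M$ matrices, and a \bfe{language} is a finite set $\Gamma$ of interactions. A \bfe{$\Gamma$-game} with $n$ players is specified as follows.
\begin{itemize}
\item Player $i$ picks a colour $s_i$ from a non-empty list $C(i)\subseteq M$ and receives a bonus $\beta(i,s_i)$.
\item Each edge $(i,j)$, where $i\ne j$, has a weight $w>0$ and a label $(A,B)\in\Gamma$. It adds $wA(s_i,s_j)$ to the payoff of $i$ and $wB(s_j,s_i)$ to the payoff of $j$.
\end{itemize}
The language is fixed; the graph, weights, labels, lists and bonuses form the input. Parallel edges are allowed, but our hardness proofs do not use them. By scaling and shifting, weights and bonuses can be made non-negative integers. Since edges can be reversed, we assume that $(A,B)\in\Gamma$ implies $(B,A)\in\Gamma$. The \emph{matrices of $\Gamma$} are the components of its interactions.

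A \bfe{switch} is an ordered pair $r=(a,a')$ of distinct colours, thought of as a move from $a'$ to $a$. We identify it with the vector $e_a-e_{a'}$, and for $u:M\to\Q$ we write $u(r)=u(a)-u(a')$. For switches $r,t$ put
\[
A[r,t]:=r^{\top}At .
\]
This is the amount by which a neighbour's switch $t$ changes the profitability of one's own switch $r$. We write $A\simeq A'$ if $A[r,t]=A'[r,t]$ for all $r,t$. Then $A-A'$ is a function of the row plus a function of the column. So replacing $A$ by $A'$ and adjusting the bonuses preserves all incentives.

We say that $t$ \bfe{influences} $r$ if $A[r,t]\neq0$ for some matrix $A$ of $\Gamma$. A switch is \bfe{visible} if it influences some switch, \bfe{sensitive} if some switch influences it, and \bfe{active} if it is both. Let $K$ be the set of active switches.

The language $\Gamma$ is \bfe{monotone} if one switch from each pair $\pm r\in K$ can be declared \emph{upward} so that $A[r,t]\ge0$ for all upward $r,t$ and all matrices $A$ of $\Gamma$. This holds, in particular, if all the matrices are supermodular with respect to one ordering of $M$.

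Next, for $\sigma\in\{\pm1\}$ consider two conditions.
\begin{enumerate}[(R1)]
\item $A\simeq\sigma B^{\top}$ for all $(A,B)\in\Gamma$.
\item There are $u,v:M\to\Q$, with $u(r)v(r)\geq0$ for all switches $r$, such that each $(A,B)\in\Gamma$ satisfies $A\simeq\kappa\,uv^{\top}$ and $B\simeq\sigma\kappa\,uv^{\top}$ for some $\kappa\in\Q$.
\end{enumerate}
We call $\Gamma$ \bfe{potential} if (R1) or (R2) holds with $\sigma=1$, and \bfe{zero-sum} if one of them holds with $\sigma=-1$. Condition (R1) is the classical one. Condition (R2) describes games in which a player reacts to a weighted sum of scalar signals.

\begin{theorem}\label{main}
Every language $\Gamma$ falls under exactly one of the following cases.
\begin{enumerate}[(i)]
\item $\Gamma$ is monotone. Then from every joint strategy of a $\Gamma$-game an improvement path of length at most $2nl$ can be computed in polynomial time.
\item $\Gamma$ is potential and not monotone. Then all $\Gamma$-games are weakly acyclic, and finding a pure Nash equilibrium is PLS-complete. Finding a mixed one is in CLS, and is CLS-complete if $A[r,r]>0$ for some matrix $A$ of $\Gamma$ and some switch $r$.
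\item $\Gamma$ is zero-sum and not monotone. Then the existence of a pure Nash equilibrium is NP-complete, and a mixed one can be found in polynomial time.
\item $\Gamma$ is none of these. Then the existence of a pure Nash equilibrium is NP-complete, and finding a mixed one is PPAD-complete.
\end{enumerate}
\end{theorem}

Our reductions in (iii) and (iv) produce games without a pure equilibrium. Hence, with no complexity assumption, all $\Gamma$-games have a pure equilibrium iff all of them are weakly acyclic iff $\Gamma$ is monotone or potential.

\begin{example}\label{exa}
Let $I$ be the identity matrix. The games of \cite{ASW} are given by the language $\{(I,0),(0,I)\}$, and their undirected version by $\{(I,I)\}$. With two colours both languages are monotone. With three colours $a,b,c$ neither is. Indeed, any two distinct switches $r,t$ among $(a,b),(b,c),(c,a)$ satisfy $I[r,t]=-1$, and of these three switches either two are upward or two are not. So the directed games fall under (iv) and the undirected ones under (ii).
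\end{example}

\begin{example}
Let $l=3$, $u=(0,1,2)$ and $A=B=-uv^{\top}$. For $v=(0,1,3)$ the language satisfies (R2) but not (R1), and falls under (ii). For $v=(0,2,1)$ it falls under (iv), although each edge still treats its two ends identically.
\end{example}

\section{Coordination games on directed graphs}\label{coord}

We begin with the conjecture of \cite{ASW}. The proof shows in a simple setting how a negation arises from a cycle of switches. The number of colours is optimal unless $\mathrm{PPAD}=\mathrm{P}$, because with two colours a pure equilibrium can be found in linear time \cite{ASW}.

\begin{theorem}\label{conj}
For every fixed $\varepsilon\in[0,1)$, finding an $\varepsilon$-well-supported equilibrium of a coordination game is PPAD-complete, even with three colours, no bonuses, and an unweighted directed graph of indegree at most three.
\end{theorem}

\begin{proof}
Membership follows from (F1). We reduce from \textsc{Pure-Circuit}. Each vertex becomes a node with the list $\{a,b\}$. If such a node plays $a$ with probability $x$, we read $x=0$ and $x=1$ as Boolean values and everything else as $\bot$. A colour that earns at least $1$ more than the alternative is played with probability one. We use three gadgets.

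\emph{Copy.} A node with a single in-neighbour and the same two-element list copies that neighbour whenever the neighbour plays a pure strategy.

\emph{OR and AND.} Give a node with the list $\{a,b\}$ three in-neighbours: two nodes with this list and values $x,y$, and a node with the list $\{a\}$. The advantage of $a$ over $b$ is then $2(x+y)-1$. We call this an OR node. With $\{b\}$ in place of $\{a\}$ the advantage is $2(x+y)-3$, and we get an AND node.

\emph{Recolouring.} Let $p,q,r$ be the three colours in some order, and take a node with the list $\{p,q\}$. Add a node with the list $\{p,r\}$ whose in-neighbours are the given node, a copy of it, and a node with the list $\{r\}$. It answers a pure $p$ by $p$ and a pure $q$ by $r$, each time with advantage $1$. The three recolourings $\{a,b\}\to\{a,c\}\to\{b,c\}\to\{a,b\}$ send $a$ to $b$ and $b$ to $a$, so together they negate pure values.

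A NOR gate is an OR node followed by a negation. For a PURIFY gate with input $x$, take a copy $y$ of $x$, and let the outputs be the OR and the AND of $x$ and $y$. If $x+y\geq1$ the first output is $1$, and if $x+y\leq1$ the second is $0$. If $x$ is pure, then $y=x$ and both outputs equal $x$.
\end{proof}

\section{The structure of languages}\label{structure}

The first lemma shows that the active switches form one connected piece, which determines the whole language.

\begin{lemma}\label{connect}
Suppose that some switch influences some switch.
\begin{enumerate}[(i)]
\item If $t$ is visible and $r$ is sensitive, then some active switch is influenced by $t$ and influences $r$.
\item Suppose that a matrix $D$ has $D[r,t]=0$ whenever $r$ is not sensitive, whenever $t$ is not visible, and whenever $r,t\in K$. Then $D\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two non-constant functions $f,g$ on $M$ separate a common pair of colours. Indeed, take $a,b$ with $f(a)\ne f(b)$. If $g(a)=g(b)$, take $c$ with $g(c)\neq g(a)$; then one of the pairs $(a,c)$, $(b,c)$ works.

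For (i) apply this to $f(a)=(e_a^{\top}At)_A$ and $g(a)=(r^{\top}Ae_a)_A$, where $A$ ranges over the matrices of $\Gamma$.

For (ii) we claim that the active and the non-sensitive switches together span all switches. Otherwise some non-constant $f:M\to\Q$ has $f(r)=0$ on all of them. The visible switches are the pairs separated by the non-constant function $g(a)=(r^{\top}Ae_a)_{A,r}$. So some visible switch $r$ has $f(r)\ne0$. This switch is either active or not sensitive, a contradiction. Symmetrically, the active and the non-visible switches span all switches. The assertion follows by bilinearity.
\end{proof}

By (i), every visible switch influences an active one, and every sensitive switch is influenced by an active one. The next lemma rests on the familiar fact that triangles with parallel sides are similar.

\begin{lemma}\label{rigid}
Let $K\neq\emptyset$, $\sigma\in\{\pm1\}$ and $\lambda:K\to\Q\setminus\{0\}$, and suppose that
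\begin{equation}\label{balance}
\lambda(r)\,A[r,t]=\sigma\,\lambda(t)\,B[t,r]\qquad\text{for all }r,t\in K\text{ and }(A,B)\in\Gamma .
\end{equation}
Then one of the following holds.
\begin{enumerate}[(a)]
\item $\lambda$ is constant and (R1) holds.
\item There are $u,v:M\to\Q$ such that $K=\{r\mid u(r)v(r)\neq0\}$, $\lambda(r)=v(r)/u(r)$ on $K$, and each $(A,B)\in\Gamma$ satisfies $A\simeq\kappa uv^{\top}$ and $B\simeq\sigma\kappa uv^{\top}$ for some $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define linear maps $U,V:\Q^M\to\Q^{\Gamma\times K}$ by
\[
U(x)_{(A,B),t}=x^{\top}At/\lambda(t),\qquad V(x)_{(A,B),t}=\sigma\,t^{\top}Bx .
\]
By Lemma~\ref{connect}, $U(r)\neq0$ iff $r$ is sensitive, and $V(r)\ne0$ iff $r$ is visible. By (\ref{balance}), $V(r)=\lambda(r)U(r)$ on $K$. So $U(r)$ and $V(r)$ are linearly dependent for every switch $r$.

\medskip\noindent\emph{Case 1.} The points $U(e_a)$, $a\in M$, are not collinear.

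Whenever $U(r)\ne0$, write $V(r)=\mu(r)U(r)$. If three of the points form a non-degenerate triangle, then $\mu$ is the same on its three sides, because both the $U$-images and the $V$-images of the sides sum to zero. Fix such a triangle. Every other point forms a non-degenerate triangle with one of its sides. Hence $V(r)=\mu U(r)$ for all switches $r$ and a single number $\mu$.

It follows that $\lambda=\mu\neq0$ on $K$, and that a switch outside $K$ is neither sensitive nor visible. So $A[r,t]=\sigma B[t,r]$ for all $r,t$, which gives (a). The same argument applies if the points $V(e_a)$ are not collinear.

\medskip\noindent\emph{Case 2.} Both families of points are collinear.

The two lines are parallel since $K\ne\emptyset$. So $U(r)=u(r)\xi$ and $V(r)=v(r)\xi$ for some vector $\xi\neq0$ and some $u,v:M\to\Q$. This gives the stated forms of $K$ and $\lambda$. For $r,t\in K$ we have
\[
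A[r,t]=u(r)\,\lambda(t)\,\xi_{(A,B),t}\qquad\text{and}\qquad A[r,t]=\sigma\,v(t)\,\xi_{(B,A),r}.
\]
Thus $A[r,t]/(u(r)v(t))$ depends on neither $r$ nor $t$. Call it $\kappa_A$. Lemma~\ref{connect}(ii) yields $A\simeq\kappa_Auv^{\top}$, and (\ref{balance}) yields $\kappa_B=\sigma\kappa_A$.
\end{proof}

A \bfe{link} from $t\in K$ to $r\in K$ is given by an interaction $(A,B)\in\Gamma$ with $A[r,t]\neq0$. Its \emph{forward effect} is $\alpha=A[r,t]$, its \emph{back effect} is $\gamma=B[t,r]$, and its \bfe{leak} is $|\gamma/\alpha|$. The link is \bfe{positive} if $\alpha>0$, \bfe{aligned} if $\alpha\gamma>0$, and \bfe{opposed} if $\alpha\gamma<0$. Negating one of its ends negates both effects. If $\gamma\neq0$, then $(B,A)$ gives the \emph{reverse} link from $r$ to $t$, with the two effects exchanged.

A \emph{walk} is a sequence of consecutive links. It is positive if all its links are, and its leak is the product of their leaks. By Lemma~\ref{connect} there is a walk between any two active switches. Negating switches one after another turns a walk from $t$ to $r$ into a positive walk from $t$ to $r$ or $-r$, with the same leak. We say that $\Gamma$ \bfe{amplifies} if some closed walk has leak less than $1$.

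\begin{lemma}\label{walks}
Suppose that $\Gamma$ is not monotone.
\begin{enumerate}[(i)]
\item For all $t,r\in K$ there is a positive walk of length at least two from $t$ to $r$.
\item If $\Gamma$ does not amplify, then every link is aligned or opposed, and there is $\lambda:K\to\Q_{>0}$ with $\lambda(-r)=\lambda(r)$ and $\lambda(r)|A[r,t]|=\lambda(t)|B[t,r]|$ for all $r,t\in K$ and $(A,B)\in\Gamma$.
\item $\Gamma$ is potential iff it does not amplify and all links are aligned. It is zero-sum iff it does not amplify and all links are opposed.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K^+$ be the set of switches reachable from $t$ by positive walks. It meets every pair $\pm q\in K$ and is closed under positive links. If it contained only one switch of each pair, then declaring its members upward would show that $\Gamma$ is monotone. So it contains some $q$ and $-q$. Now $q$ reaches $t$ or $-t$ by a positive walk, and negating all switches of a positive walk keeps it positive. Hence $t$ reaches $-t$, and therefore both $r$ and $-r$. Prefixing a walk from $t$ through $-t$ back to $t$ makes the length at least two.

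(ii) Every link lies on a closed walk, so no link has leak $0$. Thus all links can be reversed, and $A[r,t]=0$ iff $B[t,r]=0$. Reversal inverts the leak, so all closed walks have leak $1$. Fix $t_0\in K$ and let $\lambda(r)$ be the leak of any walk from $t_0$ to $r$. This is well defined and has the required properties.

(iii) If $\Gamma$ does not amplify and all links are of one kind, then (ii) gives (\ref{balance}) with $\lambda>0$, and Lemma~\ref{rigid} gives (R1) or (R2). Conversely, (R1) gives (\ref{balance}) with $\lambda=1$, and (R2) gives it with $\lambda(r)=v(r)/u(r)>0$. Equation (\ref{balance}) with $\lambda>0$ implies that all closed walks have leak $1$ and that $\alpha\gamma$ has the sign $\sigma$ on every link.
\end{proof}

\section{Monotone, potential and zero-sum languages}\label{easy}

For monotone languages we adapt the standard argument for strategic complements \cite{Top,FM}, which was applied to two colours in \cite{ASW}.

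\begin{theorem}\label{monotone}
If $\Gamma$ is monotone, then from every joint strategy of a $\Gamma$-game an improvement path of length at most $2nl$ can be computed in polynomial time.
\end{theorem}

\begin{proof}
Call two colours \emph{twins} if the switch between them is not sensitive. A player's payoff difference between twins does not depend on the other players. First let each player move to the best twin of his colour in his list, if this is profitable. Then keep in each list only one best colour from each class of twins, retaining the current colour. An equilibrium for the reduced lists is an equilibrium of the original game, and all switches within the reduced lists are sensitive.

Define the \emph{level} of a colour $b$ as $\varphi(b)=\sum_A\sum_r r^{\top}Ae_b$, where $A$ ranges over the matrices of $\Gamma$ and $r$ over the upward switches. Then $\varphi(t)=0$ if $t$ is not visible, and $\varphi(t)>0$ if $t$ is upward, by Lemma~\ref{connect}. So within a reduced list, a switch that raises the level is upward, and a switch that preserves the level affects no other player's incentives.

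\medskip\noindent\emph{Phase 1.} While some player can profitably lower his level, let him do so.

\medskip\noindent\emph{Phase 2.} While some player who does not play a best response has a best response of a higher level, let him move to it. Throughout this phase nobody can profitably lower his level. For the mover this holds because he has just chosen a best response. For the others it holds by monotonicity.

\medskip\noindent\emph{Phase 3.} Every player now has a best response on his current level. Let those who need to move there do so. This changes no incentives, so we reach an equilibrium.

\medskip
The total number of steps is at most $n+2n(l-1)+n=2nl$.
\end{proof}

To handle (R2) we change the payoffs while preserving the signals sent by best responses. For $\sigma=1$ this is a version of the best-reply potentials of \cite{DHZ,Jen}.

\begin{theorem}\label{reciprocal}
If $\Gamma$ is potential, then all $\Gamma$-games are weakly acyclic, finding a pure Nash equilibrium is in PLS, and finding a mixed one is in CLS. If $\Gamma$ is zero-sum, then a mixed Nash equilibrium can be found in polynomial time.
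\end{theorem}

\begin{proof}
Assume (R1). After adjusting the bonuses we have $A=\sigma B^{\top}$. For $\sigma=1$ the sum of all bonuses and all edge terms $wA(s_i,s_j)$ is an exact potential. This gives weak acyclicity and membership in PLS, and so in CLS by (F1). For $\sigma=-1$ we let a dummy player with one strategy pay the bonuses, and apply (F1).

Assume (R2). We may take the payoff of player $i$ to be
\[
u(s_i)z_i+\beta(i,s_i),\qquad\text{where } z_i=\sum_jW_{ij}v(s_j)\text{ and }W_{ji}=\sigma W_{ij}.
\]
For a mixed joint strategy $z_i$ is replaced by its expectation. Consider the upper envelope of these payoffs as functions of $z_i$. It yields colours $c_0,\ldots,c_k\in C(i)$ with increasing values of $u$, and numbers $-\infty=\theta_0<\theta_1<\dots<\theta_{k+1}=\infty$, such that $c_h$ is a best response iff $\theta_h\le z_i\le\theta_{h+1}$. By (R2), $v(c_0)\le\dots\le v(c_k)$.

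Define an auxiliary game in which $i$ has the list $\{c_0,\ldots,c_k\}$ and the payoff $v(s_i)z_i+\beta'(i,s_i)$. Choose $\beta'$ so that moving from $c_{h-1}$ to $c_h$ changes this payoff by
\[
(z_i-\theta_h)\,\bigl(v(c_h)-v(c_{h-1})\bigr).
\]
The auxiliary game satisfies (R1), with multiples of $vv^{\top}$ as its matrices.

Suppose that $c_h$ is not a best response in the original game. Let $c_{h'}$ be the original best response whose index is nearest to $h$, and call the move from $c_h$ to $c_{h'}$ a \emph{correction}. If $h<h'$ then $z_i>\theta_{h'}$, and if $h>h'$ then $z_i<\theta_{h'+1}$. Summing the displayed increments shows that a correction either strictly increases the auxiliary payoff or leaves $v$ unchanged.

In a pure or mixed equilibrium of the auxiliary game, corrections of the colours in use must therefore leave $v$ unchanged. Performing all of them preserves every $z_i$ and produces an equilibrium of the original game. This proves the complexity claims.

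Finally, let $\sigma=1$ and start from any joint strategy. A player outside his auxiliary list who does not play a best response moves to a best response inside it. This happens at most $n$ times, and all other moves are corrections. Between two such events, treat the players outside their auxiliary lists as fixed. Each correction then either increases the auxiliary potential, or preserves it and all $z_i$ while increasing the number of players who play a best response. So the path is finite.
\end{proof}

\section{Complexity issues}\label{hard}

Throughout this section $\Gamma$ is not monotone.

\subsection{Binary players and wires}

A \bfe{binary player of type} $r=(a,a')\in K$ has the list $\{a,a'\}$. His \bfe{state} is $x=\Pr[a]-\Pr[a']\in[-1,1]$. His \bfe{gain} $g$ is twice the difference between the expected payoffs of $a$ and $a'$. He plays a best response iff $g>0$ implies $x=1$ and $g<0$ implies $x=-1$. He can equally be regarded as a player of type $-r$, with state $-x$ and gain $-g$.

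Suppose that we join a player $j$ of type $t$ to a player $i$ of type $r$ along a link from $t$ to $r$, with weight $w$. Up to constants, this adds $w\alpha x_j$ to $g_i$ and $w\gamma x_i$ to $g_j$. Using bonuses we can choose the constant term of each gain freely. It is $0$ unless we say otherwise.

\begin{lemma}\label{wire}
There is a constant $\omega$ with the following property. Given binary players $j\neq i$, a \emph{threshold} $\theta\in\{-\frac12,0,\frac12\}$ and a \emph{force} $F\ne0$, we can join $j$ to $i$ by a path of $O(1)$ new players, called a \bfe{wire}, so that:
\begin{enumerate}[(a)]
\item it adds $Fz$ to $g_i$, where $z$ is the state of the last new player;
\item it changes $g_j$ by at most $\omega|F|$;
\item if $x_j\ge\theta+\frac14$ (respectively $x_j\le\theta-\frac14$), then the new players all play best responses iff all their states are $1$ (respectively $-1$).
\end{enumerate}
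If $\Gamma$ amplifies, then any $\omega\in(0,\frac12)$ can be achieved with $O(\log(1/\omega))$ new players.
\end{lemma}

\begin{proof}
We may assume $F>0$, by regarding $i$ as a player of the opposite type if necessary. By Lemma~\ref{walks}(i) there is a positive walk of length $L\geq2$ from the type of $j$ to that of $i$. Put new players $z_1,\ldots,z_{L-1}$ along it, and let $z_0=x_j$. Choose a rational $\ell_k$ strictly greater than the leak of the $k$th link, and set
\[
F_L=F,\qquad F_k=\ell_{k+1}F_{k+1}\ \ (1<k<L),\qquad F_1=4\ell_2F_2 .
\]
Choose the weight of the $k$th edge so that it adds $F_kz_{k-1}$ to the gain of its later end. It then changes the gain of its earlier end by less than $\ell_kF_k$. Give $z_1$ the constant term $-F_1\theta$.

The gain of $z_1$ differs from $F_1(x_j-\theta)$ by less than $F_1/4$. For $k>1$ the gain of $z_k$ differs from $F_kz_{k-1}$ by less than $F_k$. This proves (c). The effect on $g_j$ is less than $4F\ell_1\cdots\ell_L$, which proves (b).

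If $\Gamma$ amplifies, there is a positive walk of leak less than $1$ from some $q$ to $\pm q$. Following it by its negation if necessary, we make it closed. Choose the numbers $\ell_k$ along it with product less than $1$, and route the wire through $O(\log(1/\omega))$ repetitions of it.
\end{proof}

Wires have threshold $0$ unless we say otherwise. A \bfe{NOR player of strength} $F>0$ receives wires of force $-F$ from $d$ input players and has the constant term $(1-d)F$. Apart from the effects of outgoing wires, his gain is $F$ if all these wires carry $-1$, and at most $-F$ if one of them carries $1$.

\subsection{Languages that amplify}

\begin{theorem}\label{amplify}
If $\Gamma$ is not monotone and amplifies, then the existence of a pure Nash equilibrium is NP-hard and finding a mixed one is PPAD-hard.
\end{theorem}

\begin{proof}
Both reductions use one player of a fixed active type per vertex, and wires of force $\pm1$. We take $\omega$ smaller than the inverse of the number of wires. Then the outgoing wires of a player change his gain by less than $1$ in total.

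Given a directed graph, make each vertex a NOR player of strength $1$ whose inputs are its in-neighbours. By Lemma~\ref{wire}(c), the pure equilibria correspond exactly to the kernels. So (F6) gives NP-hardness.

Given an instance of \textsc{Pure-Circuit}, read the states $1$ and $-1$ as $1$ and $0$, and all other states as $\bot$. The output of a NOR gate is a NOR player of strength $1$. The two outputs of a PURIFY gate receive wires of force $1$ from its input $x$, with thresholds $-\frac12$ and $\frac12$. In an equilibrium the first output has state $1$ if $x\ge0$, and the second has state $-1$ if $x\le0$. If $x=\pm1$, both have state $x$. So every equilibrium satisfies all gates.
\end{proof}

\subsection{Languages with opposed links}

\begin{theorem}\label{opposed}
If $\Gamma$ has an opposed link, then the existence of a pure Nash equilibrium is NP-hard.
\end{theorem}

\begin{proof}
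Let the link go from $t$ to $r$. We may assume $\alpha>0>\gamma$. Take an instance of the second problem in (F6). Introduce a player $x_i$ of type $t$ for each variable, and two players $y_S,y_S'$ of type $r$ for each set $S$. Join both of them with weight $1$ to the variables in $S$, and give them the constant term $\alpha$. Put
\[
\Phi(x,y)=\sum_S\,(y_S+y'_S)\Bigl(1+\sum_{i\in S}x_i\Bigr).
\]
The gains of the players $y_S,y'_S$ are positive multiples of the partial derivatives of $\Phi$, and those of the players $x_i$ are negative multiples. As $\Phi$ is affine in $x$ and in $y$, the equilibria are its saddle points.

A solution of the instance, with $1$ for true and $-1$ for false, gives a pure equilibrium with $y_S=1$ and $y'_S=-1$. Conversely, in any equilibrium
\[
2\sum_S\Bigl|1+\sum_{i\in S}x_i\Bigr|=\Phi(x,y)\le\Phi\bigl((-\tfrac13,\ldots,-\tfrac13),y\bigr)=0 .
\]
So if $x$ is pure, each set contains exactly one true variable.
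\end{proof}

From now on $\Gamma$ does not amplify. We multiply the gain of each player of type $r$ by the number $\lambda(r)$ from Lemma~\ref{walks}(ii). This preserves best responses and changes only the constant $\omega$ in Lemma~\ref{wire}. An edge now adds $Jx_j$ to $g_i$, where the \bfe{coupling} $J$ is any rational with the sign of $\alpha$. It adds $Jx_i$ to $g_j$ if the link is aligned, and $-Jx_i$ if it is opposed.

The next proof uses two gadgets with known ancestors. Staircase approximation of a derivative appears in \cite{BCCH}, and transmission of a value through indifferent opponents appears in \cite{DGP,HMN}.

\begin{theorem}\label{mixed}
Suppose that $\Gamma$ is not monotone, does not amplify, and has both aligned and opposed links. Then finding a mixed Nash equilibrium is PPAD-hard.
\end{theorem}

\begin{proof}
Define an undirected multigraph $H$ on $K\times\{\pm1\}$, and call the second coordinate of a vertex its \emph{team}. For both values of $\tau$, an aligned link from $t$ to $r$ gives an edge between $(t,\tau)$ and $(r,\tau)$, and an opposed link gives an edge between $(t,\tau)$ and $(r,-\tau)$.

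Place binary players at vertices $(r_i,\tau_i)$ of $H$ and join them only along edges of $H$. Then $g_i=\tau_i\,\partial_i\Phi$ for a single multilinear polynomial $\Phi$. Its linear part is arbitrary. Each edge of the game contributes a monomial $Jx_ix_j$, where $|J|$ is arbitrary and the sign of $J$ is determined by the edge of $H$. Replacing one end $(t,\tau)$ by $(-t,\tau)$ reverses this sign.

\medskip\noindent\emph{Step 1. Some component of $H$ has an edge inside each team.}

This is clear if $H$ is connected. Otherwise, since any two active switches are joined by a walk, a component contains exactly one vertex $(r,\tau(r))$ for each $r\in K$. A link from $t$ to $r$ is then aligned iff $\tau(t)=\tau(r)$. So $\tau$ is not constant, and $\tau\lambda$ satisfies (\ref{balance}) with $\sigma=1$. Hence case (b) of Lemma~\ref{rigid} applies. For an interaction with $\kappa\neq0$ we get $A[r,r]=B[r,r]=\kappa u(r)v(r)\ne0$ for all $r\in K$. Thus every vertex of the component has a loop, and Step 1 follows.

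\medskip
In this component let $S_\tau$ be the set of ends of edges inside team $\tau$. Take a shortest path from $S_1$ to $S_{-1}$, with ends $P\in S_1$ and $Q\in S_{-1}$. By minimality, each of its edges joins different teams. So it has odd length, and each of $P,Q$ has neighbours in both teams.

Now take an instance $(f,\tau,\varepsilon)$ of (F4). Place a player $x_i$ at $P$ if $\tau_i=1$ and at $Q$ if $\tau_i=-1$. Linear terms of $f$ are realised by bonuses. We simulate the quadratic terms separately, each with fresh players.

\medskip\noindent\emph{Step 2. Terms within a team.}

Since $2x_ix_j=(x_i+x_j)^2-x_i^2-x_j^2$, it suffices to simulate $c\ell^2$, where $c\ne0$ and $\ell$ is $x_i$ or $x_i+x_j$. Place $N$ players $y_1,\ldots,y_N$ at a neighbouring vertex in the team $\operatorname{sgn}c$, chosen so that the couplings have the sign of $c$. Add to $\Phi$ the terms
\[
\frac{4c}{N}\,y_k(\ell-\theta_k),\qquad\text{where }\theta_k=-2+\frac{4k-2}{N}.
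\]
In an equilibrium $y_k=\operatorname{sgn}(\ell-\theta_k)$ whenever $\ell\neq\theta_k$. So $\frac2N\sum_ky_k$ is within $\frac2N$ of $\ell$. The contribution to $\partial_i\Phi$, and to $\partial_j\Phi$ if $x_j$ occurs in $\ell$, is therefore within $4|c|/N$ of the required value $2c\ell$.

\medskip\noindent\emph{Step 3. Terms between the teams.}

Consider $cx_ix_j$, where $c\neq0$, $\tau_i=1$ and $\tau_j=-1$. By going back and forth along an edge, extend the path from $P$ to $Q$ to a walk of length $2k+1\ge3$. Place players $y_1,\ldots,y_{2k}$ along it, and put $y_0=x_i$ and $y_{2k+1}=x_j$. Add $\sum_{h=0}^{2k}J_hy_hy_{h+1}$ to $\Phi$, where $|J_0|=|J_{2k}|=2|c|$ and all other $|J_h|$ equal $4|c|$.

For given $x_i,x_j$, all new players are indifferent iff
\begin{equation}\label{relay}
J_{h-1}y_{h-1}+J_hy_{h+1}=0\qquad(1\le h\le 2k).
\end{equation}
The equations with odd $h$ determine the even-indexed states from $x_i$. Those with even $h$ determine the odd-indexed states from $x_j$. The solution $y^*$ lies in $[-\frac12,\frac12]^{2k}$.

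The new players alternate between the teams, so their equilibria are the saddle points of a zero-sum game between the odd and the even ones. One saddle point is $y^*$. If $y$ is another, then by interchangeability the odd part of $y$ and the even part of $y^*$ also form a saddle point. The even part of $y^*$ is interior, so the odd part of $y$ satisfies (\ref{relay}) for even $h$, and hence agrees with $y^*$. The same argument applies to the even part. Thus $y=y^*$.

The contributions to $\partial_i\Phi$ and $\partial_j\Phi$ are therefore $J_0y_1^*=c'x_j$ and $J_{2k}y^*_{2k}=c'x_i$, where
\[
c'=(-1)^k\,\frac{J_0J_2\cdots J_{2k}}{J_1J_3\cdots J_{2k-1}}=\pm c .
\]
One more trip back and forth increases $k$ by one and adds two couplings of equal sign, so it negates $c'$. Hence we can arrange that $c'=c$.

\medskip
For a polynomially large $N$, every equilibrium has $|\partial_i\Phi-\partial_if|\le\varepsilon/2$ for all $i$. The states $x_i$ then form an $\varepsilon$-stationary point of $f$.
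\end{proof}

\subsection{Potential languages}

Now let $\Gamma$ be potential and not monotone. All links are aligned, so all couplings are symmetric.

We would like to simulate an edge of a cut problem by a path of players. The difficulty is that when the two ends of the path pull in different directions, the path can settle on either side and hide a profitable move from one of them. We resolve this with a circuit that finds out which end wants to move, and breaks the tie accordingly. As in \cite{SY}, the weights in the circuit decrease geometrically.

\begin{lemma}\label{steer}
Let $r\in K$. Given a graph on $n$ vertices with positive integer weights, we can construct in polynomial time a number $\delta>0$ and a $\Gamma$-game with pairwise non-adjacent \emph{main} players $x_1,\ldots,x_n$ of type $r$, such that the following holds. Suppose that all other players play best responses, and that $|x_i-s_i|\le\delta$ for all $i$, where $s\in\{\pm1\}^n$ is not a local maximum cut. Then $s_ig_i\le-\frac34$ for some main player $i$.
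\end{lemma}

\begin{proof}
Fix a positive walk from $r$ to $-r$ of length $k+1\geq2$. For each edge $\{i,j\}$ with $i<j$, place a \emph{chain} of new players $y_1,\ldots,y_k$ along this walk, with all couplings equal to $w_{ij}$. Its ends are $y_0=x_i$ and $y_{k+1}=-x_j$. The chain adds $w_{ij}(y_{h-1}+y_{h+1})$ to the gain of $y_h$. It adds $w_{ij}y_1$ to $g_i$ and $-w_{ij}y_k$ to $g_j$. Define its \emph{target} as
\[
\zeta_{ij}(s)=\begin{cases}-s_j&\text{if $i$ is unhappy in $s$,}\\ \phantom{-}s_i&\text{otherwise.}\end{cases}
\]

Take a polynomial-size circuit of NOR gates, numbered $1,\ldots,N$ in topological order, that computes all targets from $s$. Represent gate $h$ by a NOR player of strength $\rho^h$, with the main players as the inputs of the circuit. From the gate computing $\zeta_{ij}$, run a wire of force $\rho^{N+1}$ to each new player of the chain for $\{i,j\}$. Here $\rho=1/(4\omega E)$, where $E$ is the total number of wires and we assume $\omega\ge1$. Finally, put $\delta=\rho^{N+1}/(2\max w_{ij})$.

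Outgoing wires change the gain of gate $h$ by at most $\rho^h/4$, and the gain of a main player by at most $1/4$. The wires leaving the main players carry $s$. By induction on $h$, every gate has its correct value.

Consider a chain with target $\zeta$. One of its ends is within $\delta$ of $\zeta$. The gain $g$ of the new player next to that end satisfies
\[
\zeta g\ge w_{ij}\bigl((1-\delta)-1\bigr)+\rho^{N+1}>0 ,
\]
so his state is $\zeta$. Continuing along the chain, we see that all its new players have state $\zeta$.

Let $i$ be the least unhappy vertex. For a neighbour $j>i$ we have $\zeta_{ij}=-s_j$. For a neighbour $j<i$ we have $\zeta_{ji}=s_j$, because $j$ is not unhappy. In both cases the chain adds $-w_{ij}s_j$ to $g_i$. Hence $s_ig_i\le-s_i\sum_jw_{ij}s_j+\frac14\le-\frac34$.
\end{proof}

\begin{theorem}\label{pls}
If $\Gamma$ is potential and not monotone, then finding a pure Nash equilibrium is PLS-hard.
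\end{theorem}

\begin{proof}
In a pure equilibrium of the game from Lemma~\ref{steer} we have $x_ig_i\geq0$ for all $i$. So $x$ is a local maximum cut, and (F3) applies.
\end{proof}

For mixed equilibria we must deal with main players who randomise. We use the idea of \cite{APY}: a pair of control players is attached to two copies of a KKT problem, so that a fractional control reveals a solution. What we add is that this gadget can be built with non-negative couplings only, and can replace a single player in Lemma~\ref{steer}.

\begin{theorem}\label{cls}
Suppose that $\Gamma$ is potential and not monotone, and that $A[r,r]>0$ for some matrix $A$ of $\Gamma$ and some switch $r$. Then finding a mixed Nash equilibrium is CLS-hard.
\end{theorem}

\begin{proof}
By assumption, any two players of type $r$ can be joined with any positive coupling. Let $f$ be an instance of (F5) in $m$ variables. Scale it so that the coefficients $f_{kh}$ of its quadratic monomials satisfy $\sum_h|f_{kh}|<1$ for each $k$. As $\mathrm{CLS}\subseteq\mathrm{PLS}$, (F3) gives a weighted graph from each of whose local maximum cuts a KKT point of $f$ can be computed. Apply Lemma~\ref{steer} to this graph and to $r$.

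Replace each main player by a \emph{block} of players $b,b',p_1,\ldots,p_m,q_1,\ldots,q_m$ of type $r$. Put $d_k=p_k+q_k$ and $D=\sum_kd_k$. Choose $T>0$ so that $Z:=2T+2m\geq4m/\delta$, and let $\eta=1/(2Z^2)$. Edges and bonuses inside the block give each member the corresponding partial derivative of $\eta G$ as his gain, where
\[
G=2T^2bb'+T(b+b')D+\sum_{k<h}d_kd_h+f(p)+f(-q).
\]
This is possible because $G$ is multilinear and its quadratic coefficients are non-negative.

The \emph{output} of the block is the convex combination $Y=(T(b+b')+D)/Z$ of its states. Split each edge of the replaced player among the members in these proportions. The rest of the game then sees $Y$ as the state of that player. Each member receives, in addition, his proportion of the gain $g$ that the player would have had. With $\psi=g/(\eta Z)$, the gains divided by $\eta$ are
\[
\begin{array}{ll}
b: & T(\psi+D+2Tb'),\\
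b': & T(\psi+D+2Tb),\\
p_k: & \psi+T(b+b')+D-d_k+(\partial_kf)(p),\\
q_k: & \psi+T(b+b')+D-d_k-(\partial_kf)(-q).
\end{array}
\]

Consider an equilibrium. If $b>b'$, then the gain of $b$ is non-negative and that of $b'$ is non-positive, although the latter is larger. So by symmetry $b=b'$ in every block. Put $R=\psi+D+2Tb$.

\medskip\noindent\emph{Case 1.} In some block $|b|<1$.

Then $R=0$. Choose $k$ with $|d_k|$ maximal. The scaled gains of $p_k$ and $q_k$ sum to $-2d_k+\sum_hf_{kh}d_h$. If $d_k>0$, this sum is negative. But then $p_k,q_k>-1$, so both gains are non-negative, a contradiction. The case $d_k<0$ is symmetric. Hence all $d_k$ vanish, the scaled gain of each $p_k$ is $\partial_kf(p)$, and $p$ is a KKT point of $f$.

\medskip\noindent\emph{Case 2.} In each block $i$ we have $b=s_i\in\{\pm1\}$.

Then $|Y-s_i|\le4m/Z\le\delta$. Moreover $s_iR\geq0$, so $s_i\psi\ge-Z$ and $s_ig\ge-\eta Z^2=-\frac12$. By Lemma~\ref{steer}, $s$ is a local maximum cut, and it yields a KKT point of $f$.
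\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{main}]
A language that is not monotone has a link, so by Lemma~\ref{walks}(iii) it cannot be both potential and zero-sum. Thus the four cases are disjoint. The existence of a pure equilibrium is in NP, and finding a mixed one is in PPAD by (F1).

Case (i) is Theorem~\ref{monotone}. Case (ii) follows from Theorems~\ref{reciprocal}, \ref{pls} and~\ref{cls}. In case (iii) all links are opposed, so Theorems~\ref{reciprocal} and~\ref{opposed} apply. In case (iv), Lemma~\ref{walks} leaves two possibilities. If $\Gamma$ amplifies, Theorem~\ref{amplify} applies. Otherwise $\Gamma$ has both aligned and opposed links, and Theorems~\ref{opposed} and~\ref{mixed} apply.
\end{proof}

\begin{corollary}\label{undirected}
For coordination games on undirected graphs with positive weights, three colours and no bonuses, finding a pure Nash equilibrium is PLS-complete and finding a mixed one is CLS-complete.
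\end{corollary}

\begin{proof}
By Example~\ref{exa} the language $\{(I,I)\}$ falls under case (ii), and $I[r,r]=2$. Shift the bonuses so that they are positive. Then replace each bonus $\beta(i,c)$ by an edge of that weight from $i$ to a new node with the list $\{c\}$.
\end{proof}

\section{Conclusions}\label{concl}

We have determined, for every finite set of pairwise interactions, whether the resulting games always have pure Nash equilibria and how hard it is to find one. We have also shown that mixed equilibria are PPAD-complete outside the monotone, potential and zero-sum languages. The differences between two and three colours, and between directed and undirected coordination games, are instances of these two results.

Lists and bonuses are essential to our proofs, since they let us restrict a player to any pair of colours. Without them a language may have trivial equilibria, such as all players choosing the same colour, and the classification must take a different form. We have also not considered strong equilibria, which are not preserved by the relation $\simeq$.

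Within our setting one case is not fully settled. For potential, non-monotone languages with $A[r,r]\le0$ for all $A$ and $r$, we have proved that finding a mixed equilibrium is in CLS, but not that it is CLS-hard. The simplest example is anti-coordination with two colours on undirected graphs. The blocks of Theorem~\ref{cls} need large cliques of positive couplings, which these languages do not provide.

\begin{conjecture}
For every language that is potential and not monotone, finding a mixed Nash equilibrium is CLS-complete.
\end{conjecture}

\end{document}
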